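\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Stochastic homogenization of the G-equation]
{Stochastic homogenization of the G-equation\\ in unsteady flows and in flows with large mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

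\begin{document}

\begin{abstract}
We consider fronts which advance with a random normal speed while being carried by a bounded random flow. Their level set equation, the G-equation, has a non-coercive Hamiltonian of linear growth. We prove that it homogenizes almost surely in unsteady flows that decorrelate in time and in steady flows that decorrelate in space, whatever the amplitude and the mean of the flow. The flow may be incompressible or, more generally, transport a density bounded from above and below. Only pairs of distant cubes are required to decorrelate, either in the sense of $\rho$-mixing, with no rate, or in the sense of $\alpha$-mixing, with rate $(\log r)^{-\kappa}$ for some $\kappa>1$. For unsteady flows the condition $\kappa>1$ is optimal. Earlier results needed a small mean in the steady case and, in the unsteady case, uniform mixing together with a deterministic bound on the local averages of the flow.
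\end{abstract}

\maketitle

{\bf Keywords:} stochastic homogenization, G-equation, non-coercive Hamiltonian, dynamic random media, reachable sets, front propagation.
\smallskip

{\bf AMS Classification:} 35B27, 35F21, 49L25, 60K37, 93B03.

\section{Introduction}

This paper concerns the large scale motion of a front which is driven by its own normal speed $a$ and by a random flow $V$. The level set description of this motion is the G-equation of turbulent combustion,
\begin{equation}\label{eq:G}
\begin{cases}
u^\eps_t+a\left(\frac x\eps,\frac t\eps,\omega\right)|Du^\eps|+V\left(\frac x\eps,\frac t\eps,\omega\right)\cdot Du^\eps=0&\hbox{ in }\ \R^n\times(0,\infty),\\
u^\eps=u_0&\hbox{ on }\ \R^n\times\{0\},
\end{cases}
\end{equation}
with $n\ge2$ and $u_0$ uniformly continuous. Wherever $|V|>a$, the Hamiltonian changes sign with the direction of the gradient, so it is not coercive. The question is whether the $u^\eps$'s converge, as $\eps\to0$, to the solution of a deterministic problem
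\begin{equation}\label{eq:eff}
\begin{cases}
\ovl u_t+\ovl H(D\ovl u)=0&\hbox{ in }\ \R^n\times(0,\infty),\\
\ovl u=u_0&\hbox{ on }\ \R^n\times\{0\}.
\end{cases}
\end{equation}

For convex and coercive Hamiltonians, stochastic homogenization goes back to Souganidis \cite{S} and Rezakhanlou and Tarver \cite{RT}. The time dependent theory of Kosygina and Varadhan \cite{KV} and Schwab \cite{Sch} requires superlinear growth. Linear growth is an obstacle even when $V=0$, a case which Jing, Souganidis and Tran \cite{JST} treated for speeds periodic in space. The periodic G-equation was homogenized by Cardaliaguet, Nolen and Souganidis \cite{CNS} and Xin and Yu \cite{XY}. We refer to Xin, Yu and Ronney \cite{XYR} for a survey.

Steady incompressible random flows were studied by Nolen and Novikov \cite{NN} in the plane and by Cardaliaguet and Souganidis \cite{CS} in all dimensions. Under a finite range of dependence, Cooperman \cite{C1,C2} obtained rates of convergence and allowed a small divergence. These arguments start from a bound on the travel time between two arbitrary points, and therefore need a small mean flow. (The preprint version of \cite{CS} does not display this restriction in its main theorem, but proves the bound for mean zero.) Once the mean reaches the speed of the front, such a bound fails even for constant coefficients.

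For unsteady incompressible flows, Burago, Ivanov and Novikov \cite{BIN} proved homogenization under a finite range of dependence in time. Zhang and Zlato\v s \cite{ZZ1,ZZ2} replaced this by uniform ($\phi$-) mixing between the whole past and the whole future, and obtained almost sure convergence when the mixing rate is polynomial. In both cases it is assumed that, for some deterministic $L$,
\begin{equation}\label{eq:drift}
\sup_{x,t,\omega}\Big|L^{-n}\int_{[0,L]^n}V(x+y,t,\omega)\,dy\Big|<\inf a .
\end{equation}
Condition \eqref{eq:drift} fails for some flows built from independent random variables, and uniform mixing fails for flows driven by Ornstein-Uhlenbeck processes. To our knowledge, homogenization has remained open for such flows, and for general steady flows with large mean even under a finite range of dependence.

We settle both cases here. The result is that \eqref{eq:G} homogenizes almost surely as soon as two cubes of size $r$, whose distance is a fixed multiple of $r$, become independent as $r\to\infty$, in a weak sense. Distance is measured in time for unsteady flows and in space for steady ones. It suffices that the $\rho$-mixing coefficient of the two cubes tends to zero, or that their $\alpha$-mixing coefficient is $O((\log r)^{-\kappa})$ with $\kappa>1$. Neither \eqref{eq:drift} nor any bound on the mean is needed, and incompressibility is relaxed to conservation of mass. An example shows that $\kappa=1$ is not enough for unsteady flows. We do not claim that the exponent is optimal for steady flows, and we give no rate of convergence.

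Our approach resembles the way in which Ciomaga, Souganidis and Tran \cite{CST} handle a normal velocity that changes sign. Their travel time is infinite on part of the space. They measure it only between good points of a ray, fill in the gaps, average the resulting extension, and check that the filling leaves no trace in the limit. It is observed in \cite{JST} that this does not seem to carry over to space-time, where the travel time is infinite outside a cone. We work with a different quantity. There is an open cone $\Gamma$ of space-time directions in which every long displacement can be realized. For a step along a ray, possibly outside $\Gamma$, we define the \emph{delay} as the amount by which the target must be moved in a fixed direction of $\Gamma$ in order to become reachable. The delay is bounded and close to zero on good steps, and bad steps are bridged through $\Gamma$.

Each bridge moves us to another ray, so the delay is not subadditive. We average it by a renormalization argument, which gives a finite size criterion for a velocity to be attainable almost surely. Since all bridges point in one direction, a path of $\ell$ steps has to test only $O(\ell)$ locations. This is the source of the exponent $\kappa>1$. We then show that a faster velocity cannot occur with nonvanishing probability, since otherwise it could be used repeatedly. This step adapts an idea of Blondel, Hil\'ario and Teixeira \cite{BHT} for one-dimensional random walks, with controllability in place of the order of the line. Finally, when a steady flow sweeps the front downstream, one has to bound the \emph{longest} travel time between two points. There we use the extension along rays of \cite{CST} directly.

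\subsection*{The organization of the paper}
Section 2 contains the hypotheses, the main theorems and the renormalization lemma. Examples are given in Section 3. Section 4 is about the cone $\Gamma$, and Section 5 about the finite size criterion. In Section 6 we define the effective Hamiltonian and show that it bounds all long paths. The main theorems are deduced in Section 7.

\subsection*{Notations}
Points of $\R^{n+1}$ are written $z=(x,t)$. We set $Q_r(z)=z+[-r,r]^{n+1}$ and $Q_r=Q_r(0)$, and $B_r(\cdot)$ is a closed Euclidean ball. The gradients in $x$ and in $z$ are $D$ and $\nabla$. The positive constants $c,C$ may change from line to line.

\section{Assumptions and Main Results}

\subsection*{The general random setting}
Let $(\Omega,\cF,\bP)$ be a probability space with a group $(\tau_k)_{k\in\Z^{n+1}}$ of measure preserving maps. The medium consists of three random fields on $\R^{n+1}$: the speed $a$, the velocity $V$ and the density $\varrho$. We write $\cF_r(z)$ for the $\sigma$-algebra generated by their values in $Q_r(z)$, and we usually omit $\omega$.

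\subsection*{The assumptions}
We suppose that there is $M\ge1$ such that, for every $\omega$,
\begin{enumerate}
\item[(A1)] $(a,V,\varrho)(z,\tau_k\omega)=(a,V,\varrho)(z+k,\omega)$ for all $z\in\R^{n+1}$ and $k\in\Z^{n+1}$,
\item[(A2)] $a$ and $V$ are continuous and locally Lipschitz in $x$, locally uniformly in $t$, with $a\ge1$ and $a+|V|\le M$,
\item[(A3)] $\varrho$ is continuous, $1\le\varrho\le M$, and $\varrho_t+\dv(\varrho V)=0$ in the sense of distributions.
\end{enumerate}
Incompressible flows correspond to $\varrho\equiv1$.

We treat two cases at once. In the \emph{unsteady case} we set $\pi(x,t)=t$. In the \emph{steady case} the medium does not depend on $t$ and we set $\pi(x,t)=x$. The mixing assumption is that
\begin{enumerate}
\item[(M)] there are $K\ge1$, $q>1$ and nonincreasing functions $\rho,\alpha:[1,\infty)\to[0,1]$ with
\[
\lim_{r\to\infty}\rho(r)=0\quad\hbox{and}\quad\sum_{k\ge0}\alpha(2^k)^{1/q}<\infty,
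\]
such that, whenever $r\ge1$, $|\pi(z-z')|\ge Kr$, $E\in\cF_r(z)$ and $E'\in\cF_r(z')$,
\begin{equation}\label{eq:mix}
\bP[E\cap E']\le\bP[E]\,\bP[E']+\rho(r)\sqrt{\bP[E]\,\bP[E']}+\alpha(r).
\end{equation}
\end{enumerate}
The condition on $\alpha$ holds if $\alpha(r)\le C(\log(2+r))^{-\kappa}$ with $\kappa>1$. Approximating an invariant event $E$ by local ones gives $\bP[E]\le\bP[E]^2$, so the medium is ergodic.

The mass flux $J=(\varrho V,\varrho)$ and its mean define $\ovl\varrho\ge1$, $m\in\R^n$ and an open convex cone $\Gamma$ by
\[
\ovl J:=\bE\int_{[0,1]^{n+1}}J\,dz=\ovl\varrho\,(m,1),\qquad \Gamma:=\big\{(x,t):|x-tm|<t/\ovl\varrho\big\}.
\]

\subsection*{The main results}
A Lipschitz path $\gamma$ is \emph{admissible} if $|\gamma'(t)-V(\gamma(t),t)|\le a(\gamma(t),t)$ for a.e.\ $t$. We write $(x,t)\preceq(x',t')$ if $t\le t'$ and some admissible path satisfies $\gamma(t)=x$ and $\gamma(t')=x'$. The reachable sets are $\cR_L(x,t)=\{y:(x,t)\preceq(y,t+L)\}$.

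\begin{theorem}[The limit shape]\label{thm:shape}
Assume $(A1),(A2),(A3)$ and $(M)$, in either the unsteady or the steady case. There are a deterministic compact convex set $S$, with $B_{1/\ovl\varrho}(m)\subset S\subset B_M(0)$, and an event $\widetilde\Omega$ of probability one, on which, for every $R>0$,
\[
\lim_{L\to\infty}\ \sup_{(x,t)\in Q_{RL}}d_H\Big(\frac{\cR_L(x,t)-x}{L},\,S\Big)=0,
\]
where $d_H$ is the Hausdorff distance.
\end{theorem}

\begin{theorem}[Homogenization]\label{thm:hom}
Under the same assumptions, let $\ovl H(p)=\max_{v\in S}p\cdot v$. For every $\omega\in\widetilde\Omega$ and every uniformly continuous $u_0$, the solution of \eqref{eq:G} converges to the solution of \eqref{eq:eff}, locally uniformly in $\R^n\times[0,\infty)$, as $\eps\to0$.
\end{theorem}

\subsection*{Some preliminary results}
The relation $\preceq$ is transitive. By the Arzel\`a-Ascoli theorem it is preserved under limits of the endpoints and locally uniform limits of the coefficients, which gives the measurability of the events used below. Admissible paths have speed at most $M$, so $\{z\preceq z+\zeta\}\in\cF_{M|\zeta|}(z)$. The viscosity solutions of \eqref{eq:G} and \eqref{eq:eff} are given by the control formulae (see \cite{BCD})
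\begin{equation}\label{eq:control}
u^\eps(x,t)=\min\big\{u_0(y):(y/\eps,0)\preceq(x/\eps,t/\eps)\big\},\qquad \ovl u(x,t)=\min_{v\in S}u_0(x-tv).
\end{equation}

We use the multiparameter ergodic theorem and the following case of Kingman's theorem \cite{K}.

\begin{theorem}\label{thm:kingman}
Let $(T(i,j))_{0\le i<j}$ be random variables indexed by integers, such that $0\le T(i,j)\le C(j-i)$, $T(i,k)\ge T(i,j)+T(j,k)$ and $T(i+1,j+1)=T(i,j)\circ\tau$ for a measure preserving map $\tau$. Then $T(0,j)/j$ converges almost surely.
\end{theorem}

The next lemma will be applied three times. It describes a quantity for which a defect confined to one place is diluted at the next scale.

\begin{lemma}[Renormalization]\label{lem:ren}
Assume $(M)$ and let $B,\sigma\ge1$. There are an integer $\ell\ge2$ and $C_0>0$, depending only on $B,\sigma,q$, and $L_*\ge1$, with the following property. Let $L_0\ge L_*$, $L_k=\ell^kL_0$ and $b\ge1$, and let $X_k(z)$ be $\cF_{bL_k}(z)$-measurable random variables with values in $[0,B]$. Call $z',z''$ \emph{separated} at level $k$ if $|\pi(z'-z'')|\ge KbL_k$. Suppose that, for all $k\ge0$, $z\in\R^{n+1}$ and $s,h>0$, there is a deterministic set $Z$ of at most $B\ell^\sigma$ points such that, outside an event of probability at most $\beta_k$,
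\begin{equation}\label{eq:dilute}
\left.\begin{array}{l}X_k\le s+h\hbox{ on }Z,\hbox{ and}\\ \hbox{no two separated points of $Z$ both have }X_k>s\end{array}\right\}
\ \Longrightarrow\ X_{k+1}(z)\le s+\frac{Bh}{\ell}.
\end{equation}
Set $F_k(s)=\sup_z\bP[X_k(z)>s]$ and $e_k=\alpha(L_k)+\beta_k$, and assume that $\sum_ke_k^{1/q}<\infty$.
\begin{enumerate}
\item[(i)] If $\sigma=1$, $\delta\ge0$ and $s>\delta+C_0\big(F_0(\delta)^{1/q}+\sum_ke_k^{1/q}\big)$, then $\sum_kF_k(s)<\infty$.
\item[(ii)] If $F_k(s)\to0$ for every $s>0$, then $\sum_kF_k(s)^{1/q}<\infty$ for every $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=B\ell^\sigma$ and $\nu=q\sigma$. Since $\nu>\sigma$, we can choose $\ell$ so that $N(2B/\ell)^\nu\le2^{-\nu-1}$. Then choose $\rho_0>0$ with $2^{\nu+1}N^2\rho_0\le2^{-\nu-1}$, and $L_*$ with $\rho(L_*)\le\rho_0$. A union bound, \eqref{eq:dilute} and \eqref{eq:mix} give
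\[
F_{k+1}(s+Bh/\ell)\le NF_k(s+h)+N^2\big(F_k(s)^2+\rho_0F_k(s)+e_k\big).
\]
Suppose that, for some $\bar s,\bar c\ge0$,
\begin{equation}\label{eq:tail}
F_k(\bar s+t)\le\min\{\rho_0,(\bar c/t)^\nu\}\quad\hbox{for all }t>0.
\end{equation}
Take $s=\bar s+t/2$ and $h=\ell t/(2B)$, and recall that $F_{k+1}$ vanishes on $[B,\infty)$. With $A=BN^{2/\nu}$ we get
\begin{equation}\label{eq:tail2}
F_{k+1}(\bar s+t)\le\big((\bar c/2)^\nu+A^\nu e_k\big)t^{-\nu}\quad\hbox{for all }t>0.
\end{equation}

In case (i) we have $\nu=q$. Define
\[
c_0=BF_0(\delta)^{1/q},\quad c_{k+1}=c_k/2+Ae_k^{1/q},\qquad s_0=\delta,\quad s_{k+1}=s_k+\rho_0^{-1/q}c_k.
\]
The bound $F_k(s_k+t)\le(c_k/t)^q$, for all $t>0$, holds when $k=0$. If it holds for $k$, then so does \eqref{eq:tail} with $\bar s=s_{k+1}$ and $\bar c=c_k$, and \eqref{eq:tail2} gives it for $k+1$. Since $\sum c_k\le2c_0+2A\sum e_k^{1/q}$, (i) follows.

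In case (ii), fix $\bar s>0$ and $k_0$ such that $F_k(\bar s)\le\rho_0$ for all $k\ge k_0$. By \eqref{eq:tail2}, $F_k(\bar s+t)\le d_kt^{-\nu}$ for $k\ge k_0$, where $d_{k_0}=B^\nu$ and $d_{k+1}=2^{-\nu}d_k+A^\nu e_k$. As $d_{k+1}^{1/q}\le2^{-\sigma}d_k^{1/q}+A^\sigma e_k^{1/q}$, the series $\sum d_k^{1/q}$ converges.
\end{proof}

\section{Examples of Random Flows and the Optimality of $(M)$}

In this section $\varphi\ge0$ is a smooth function supported in $(-1,1)$ whose integer translates sum to one. In the first three examples $a\equiv1$.

\begin{example}[Independent eddies and jets]
Let $W$ be a smooth, compactly supported, divergence free field on $\R^n$ and let $(\xi_k)$ be bounded i.i.d.\ random variables. The steady flow $m+\sum_{k\in\Z^n}\xi_kW(x-k)$ satisfies the assumptions for every $m\in\R^n$. An unsteady example is
\[
V(x,t)=\sum_{i,j\in\Z}\xi_{ij}\,\varphi(x_2-i)\varphi(t-j)\,e_1+\sum_{i,j\in\Z}\xi'_{ij}\,\varphi(x_1-i)\varphi(t-j)\,e_2,
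\]
where the coefficients are independent and uniformly distributed on $\{-A,A\}$, with $A\ge1$. It takes each of the values $\pm A(e_1+e_2)$ on arbitrarily large cubes, so \eqref{eq:drift} fails in every Galilean frame.
\end{example}

\begin{example}[Markovian flows]
Let $V(x,t)=\sum_{k\in\Z^n}\tanh(\xi_k(t))W(x-k)$, where $W\not\equiv0$ is as above and supported in $(0,1)^n$, and the $\xi_k$ are independent centered Gaussian processes with covariance $e^{-|t-s|}$. The maximal correlation across a time gap $r$ is at most $e^{-r}$, so $(M)$ holds with $K=3$ and $\alpha=0$. The flow is not $\phi$-mixing: for every $r$, conditioning on a large enough value of $\xi_0(0)$ makes $\{\xi_0(r)>0\}$ nearly certain. Conversely, every flow which is $\phi$-mixing in time, at any rate, satisfies $(M)$. Indeed, if $E$ precedes $E'$ by a time $r$, then
\[
\bP[E\cap E']-\bP[E]\bP[E']\le\min\{\phi(r)\bP[E],\bP[E']\}\le\sqrt{\phi(r)\bP[E]\bP[E']}.
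\]
\end{example}

\begin{example}[Compressible flows]
Let $(V_0,U)$ be a stationary pair of smooth vector fields, bounded together with their derivatives, which satisfies $(M)$, $\dv V_0=0$ and $|\dv U|\le1$. Then the assumptions hold for $\varrho=2+\dv U$ and $V=(V_0-U_t)/\varrho$. The divergence of $V$ need not be small.
\end{example}

We now show that the exponent $\kappa>1$ cannot be lowered. Stationary planar fields whose trajectories have no asymptotic direction were found by Chaika and Krishnan \cite{CK} and Bakhtin and Li \cite{BL}. The medium below is a sparse variant of the one of Ziliotto \cite{Z} (see also \cite{FS}), and what we need from it is its rate of mixing.

\begin{proposition}\label{prop:sharp}
There is an unsteady medium satisfying $(A1),(A2),(A3)$, and \eqref{eq:mix} with $\rho=0$ and $\alpha(r)\le C/\log(2+r)$, for which the following holds. If $u_0(x)=x_1$, then $u^\eps(0,1)$ tends in probability to $-1$ along one sequence $\eps\to0$ and to $-2$ along another. One may take $\varrho\equiv1$ and either $V\equiv0$ or $a\equiv1$.
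\end{proposition}

\begin{proof}
Let $I_1<I_2<\cdots$ be finite intervals of positive integers, to be chosen, with $\sum_{k\in I_j}1/k\ge4j$. For each $k\in I_j$ and each site of $\Z^2$, independently and with probability $k^{-1}16^{-k}$, we place a segment of $4^k$ consecutive sites starting at that site. It is horizontal if $j$ is odd and vertical if $j$ is even. The expected number of segments through a site is at most $1/3$. Let $\chi_0=1$ at a site if the longest segment through it is horizontal, and $\chi_0=0$ otherwise. Set
\[
\chi(y)=\sum_{y'\in\Z^2}\chi_0(y')\varphi(y_1-y_1')\varphi(y_2-y_2'),\qquad g(x,t)=\chi(t-x_1,\,x_1-2t).
\]
We take either $a=1+g$ and $V=0$, or $a=1$ and $V=(\psi_{x_2},-\psi_{x_1},0,\dots,0)$ with $\psi=(2\pi)^{-1}g\sin(2\pi x_2)$.

The medium in $Q_r(z)$ is determined by the segments which meet a square of side $Cr$. If $K$ is large and $|t-t'|\ge Kr$, the squares of $z$ and $z'$ are at distance more than $r$. Deleting all segments with $4^k\ge r$ then makes the two media independent, and changes them with probability at most
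\[
\sum_{4^k\ge r}Cr4^k\cdot k^{-1}16^{-k}\le C/\log(2+r).
\]
This proves \eqref{eq:mix}.

In both versions, admissible paths satisfy $\gamma_1'\le1+g$, and equality is possible along the $x_1$-axis. By \eqref{eq:control}, (A1) and comparison for scalar ODEs, for integer $T$ the variable $u^{1/T}(0,1)$ has the law of $-\xi(T)/T$, where $\xi'(s)=1+\chi(\xi-s,2s-\xi)$ and $\xi(0)=0$. The curve $y(s)=(\xi-s,2s-\xi)$ satisfies
\[
y'=(\chi(y),1-\chi(y)),\qquad \xi(T)=T+y_1(T)=2T-y_2(T).
\]

Let $j$ be odd and keep only the segments from $I_1,\dots,I_j$. When $y$ meets a segment from $I_j$, it follows it to its right end. Let $Z_0=0$. For $i\ge1$, let $Z_i$ be the largest abscissa reached by the segments from $I_j$ which contain $(Z_{i-1},i)$, with $Z_i=Z_{i-1}$ if there is none. By induction, $y_2>i$ implies $y_1\ge Z_i$. Distinct rows are independent, so the increments of $Z_i$ are i.i.d. Counting only the cases with exactly one segment, their mean is at least
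\[
\frac23\sum_{k\in I_j}k^{-1}16^{-k}\,\frac{4^k(4^k-1)}2\ge\frac14\sum_{k\in I_j}\frac1k\ge j.
\]
By the law of large numbers there is an integer $T_j\ge j$ with $\bP[y_2(T_j)>2T_j/j]\le1/j$. For even $j$ the same holds with $y_1$ in place of $y_2$. We let $I_{j+1}$ start so far out that, with probability at least $1-1/j$, no segment from a later interval meets $[-1,T_j+1]^2$. Then $\xi(T_j)/T_j$ tends in probability to $2$ along odd $j$ and to $1$ along even $j$.
\end{proof}

\section{The Reachability Problem}

From now on $(A1),(A2),(A3)$ and $(M)$ are in force. In this section we show that all long displacements in $\Gamma$ are realized, and we estimate the probability of an exception.

\subsection*{Growth of the reachable sets}
The first lemma is a variable density version of the volume estimate in \cite{BIN}.

\begin{lemma}\label{lem:growth}
Fix $z_0=(x_0,t_0)$ and let $f$ be the characteristic function of $\{z:z_0\preceq z\}$. Then $Df$ and $\nabla\cdot(Jf)$ are Radon measures on $\R^{n+1}$, and there is $c=c(n,M)>0$ such that
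\[
\nabla\cdot(Jf)\ge|Df|\qquad\hbox{and}\qquad|\cR_t(z_0)|\ge ct^n\ \hbox{ for all }t>0 .
\]
\end{lemma}

\begin{proof}
Let $\Phi_{s,t}$ be the flow of $V$. By (A3) it carries $\varrho(\cdot,s)dx$ to $\varrho(\cdot,t)dx$. Define $g_h$ by $g_h(\Phi_{t,t+h}(x),t+h)=f(x,t)$, so that $g_h\le f$. If $|e|<1$, the path $s\mapsto\Phi_{t,s}(x)+(s-t)e$ is admissible on $[t,t+h]$ for small $h$, locally uniformly in $(x,t,e)$. Hence, on any compact set and for small $h$,
\begin{equation}\label{eq:split}
\varrho\,(f-g_h)\ge f-g_h\ge g_h(\cdot-(he,0))-g_h .
\end{equation}
For a nonnegative test function $\psi$, as $h\to0$,
\[
\frac1h\int\varrho(f-g_h)\psi=\int\varrho f\,\frac{\psi(x,t)-\psi(\Phi_{t,t+h}(x),t+h)}h\,dx\,dt\longrightarrow-\int fJ\cdot\nabla\psi.
\]
In particular $g_h\to f$ in $L^1_{loc}$. Dividing \eqref{eq:split} by $h$, we find $\nabla\cdot(Jf)+e\cdot Df\ge0$ in distributions for all $|e|<1$. This gives the first claim.

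The mass $w(t)=\int\varrho f(x,t_0+t)\,dx$ is nondecreasing. It is positive for $t>0$, since the paths used above fill a small ball. The first claim and the isoperimetric inequality give $w'\ge cw^{1-1/n}$, and hence $w(t)\ge ct^n$.
\end{proof}

As in \cite{BIN}, we join two points by making a forward and a backward reachable set intersect. A compactness argument allows us to use only space-time averages of the flow.

\begin{lemma}\label{lem:compact}
Let $(a_j,V_j,\varrho_j)$ be deterministic media satisfying $(A2)$ and $(A3)$ with the same $M$, whose fluxes $J_j$ converge weakly-$*$ in $L^\infty$ to $\ovl J$. If $z_j\to z$, $z_j'\to z'$ and $z'-z\in\Gamma$, then $z_j\preceq z_j'$ in the $j$-th medium for all large $j$.
\end{lemma}

\begin{proof}
It is enough to prove the claim along a subsequence of any given subsequence. Let $f_j$ be the function of Lemma \ref{lem:growth} for the point $z_j$. The measures $\nabla\cdot(J_jf_j)$ are nonnegative and bounded as distributions. Hence they, and the measures $|Df_j|$, are locally bounded uniformly in $j$.

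Let $\theta_r$ be a standard mollifier in $x$ alone, and set $f_j^r=((\varrho_jf_j)*\theta_r)/(\varrho_j*\theta_r)$. The bound on $Df_j$ gives $\|f_j^r-f_j\|_{L^1}\le Cr$ on compact sets. For fixed $r$, the numerators are bounded in $BV_{loc}(\R^{n+1})$, because
\[
(\varrho_jf_j)_t=\nabla\cdot(J_jf_j)-\dv(\varrho_jV_jf_j).
\]
By (A3), the denominators are uniformly Lipschitz and at least one. Therefore a subsequence of $(f_j)$ converges in $L^1_{loc}$ to a characteristic function $f$.

Now $J_jf_j\rightharpoonup\ovl Jf$, and so $(\ovl J+(e,0))\cdot\nabla f\ge0$ for $|e|<1$. Thus $f$ is nondecreasing in every direction of $\Gamma$. By Fubini's theorem, for a.e.\ $y$ with $f(y)=1$ we have $f=1$ a.e.\ in $y+\Gamma$. The volume bound and the finite speed of propagation show that $\{f=1\}$ has positive measure in each neighborhood of $z$. It follows that $f=1$ a.e.\ in $z+\Gamma$.

The reflected media $(a_j,V_j,\varrho_j)(-\,\cdot)$ satisfy the same hypotheses, and reflection reverses $\preceq$. Hence, along a further subsequence, the characteristic functions of $\{y:y\preceq z_j'\}$ tend to $1$ in $L^1_{loc}(z'-\Gamma)$. The open sets $z+\Gamma$ and $z'-\Gamma$ both contain $(z+z')/2$. So, for large $j$, there is $y$ with $z_j\preceq y\preceq z_j'$.
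\end{proof}

\subsection*{Controllability at large scales}
For a compact $\cK\subset\R^{n+1}$ and $R,L>0$ we introduce the event
\[
G_L(\cK,R):=\{z\preceq z+L\zeta\ \hbox{ for all }z\in Q_{RL}\hbox{ and }\zeta\in\cK\}.
\]

\begin{proposition}\label{prop:control}
Let $\cK\subset\Gamma$ be compact and $R>0$. Almost surely, $G_L(\cK,R)$ holds for all large $L$. Moreover, $\beta(L):=\sup_{L'\ge L}\bP[G_{L'}(\cK,R)^c]$ satisfies $\sum_k\beta(2^k)^{1/q}<\infty$.
\end{proposition}

\begin{proof}
There is a deterministic $\delta>0$ such that $G_L(\cK,R)$ holds whenever the average of $J$ is within $\delta$ of $\ovl J$ on each cube of the grid $\delta L\Z^{n+1}$ contained in $Q_{L/\delta}$. Otherwise, letting $\delta\to0$ and rescaling by $L$, we would contradict Lemma \ref{lem:compact}. The first claim now follows from the ergodic theorem.

Let $X_k(z)$ be the distance from $\ovl J$ to the average of $J$ over $z+[0,L_k)^{n+1}$. Then $X_{k+1}(z)$ is at most the mean of $X_k$ over $Z=z+L_k\{0,\dots,\ell-1\}^{n+1}$. With $b=1$, a subset of $Z$ without two separated points occupies a proportion at most $(K+1)/\ell$ of $Z$. So \eqref{eq:dilute} holds with $\sigma=n+1$, $\beta_k=0$ and $B=B(K,M)$. The ergodic theorem and (A1) give $F_k(s)\to0$ for $s>0$. Hence $\sum_kF_k(\delta/4)^{1/q}<\infty$, by Lemma \ref{lem:ren}(ii).

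A cube of side at least $CL_k$, with $C$ depending on $\delta$, can be tiled by cubes of side $L_k$ up to a small fraction of its volume. The average of $J$ over it then differs from $\ovl J$ by at most $\delta/2$ plus a constant times the proportion of tiles with $X_k>\delta/4$. Markov's inequality and a union bound over the grid give $\beta(CL_k)\le CF_k(\delta/4)$. Since $\beta$ is nonincreasing, the second claim follows.
\end{proof}

By (A1), after replacing $R$ by $R+1$, the same probability bound holds with $Q_{RL}(z)$ in place of $Q_{RL}$, uniformly in $z$. We use this without further comment.

\section{The Averaging of the Reachability Problem}

\subsection*{The cone of attainable displacements}
Let $\cC$ be the set of $\zeta\in\R^{n+1}$ such that, almost surely and for every $R$, the event $G_L(\{\zeta\},R)$ holds for all large $L$. This set is deterministic. It is invariant under positive dilations and, by transitivity, under addition. In view of Proposition \ref{prop:control},
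\[
\Gamma\subset\cC\subset\{(x,t):|x|\le Mt\}.
\]
Consequently there is a compact convex set $S$, with $B_{1/\ovl\varrho}(m)\subset S\subset B_M(0)$, such that
\[
\ovl\cC=\{(tv,t):t\ge0,\ v\in S\}.
\]
A compact subset of the interior of $\cC$ is covered by finitely many sets $\zeta+\cK'$, with $\zeta\in\cC$ and $\cK'$ a ball contained in $\Gamma$. Therefore, almost surely,
\begin{equation}\label{eq:inner}
\hbox{for every compact $\cK\subset{\rm int}\,\cC$ and every $R$, the event $G_L(\cK,R)$ holds for all large $L$.}
\end{equation}

Membership in $\ovl\cC$ can be tested along a geometric sequence of scales.

\begin{lemma}\label{lem:BC}
Let $L_k=\ell^kL_0$ with $\ell\ge2$. If $\sum_k\sup_z\bP[z\not\preceq z+L_k\zeta]<\infty$, then $\zeta\in\ovl\cC$.
\end{lemma}

\begin{proof}
Fix $\eta\in\Gamma$ and a ball $\cK=B_r(\eta)\subset\Gamma$, and set $\zeta'=\zeta+2\eta$. Given $R$, choose a finite set $Y$ which meets $y'+\cK$ for every $y'\in Q_R$. By the Borel-Cantelli lemma and Proposition \ref{prop:control}, almost surely and for large $k$,
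\[
L_ky'\preceq L_ky\preceq L_k(y+\zeta)\preceq L_k(y'+\zeta')\quad\hbox{for all }y'\in Q_R\hbox{ and }y\in Y\cap(y'+\cK).
\]
Thus, almost surely and for every $R$, the event $G_{L_k}(\{\zeta'\},R)$ holds for large $k$.

Fix $\theta>0$ with $\theta|\zeta'|\le r$. For large $L$, choose $k$ with $\theta L/\ell<L_k\le\theta L$ and let $N=\lfloor L/L_k\rfloor\le\ell/\theta$. From any point of $Q_{RL}$ we can make $N$ steps $L_k\zeta'$, and then the step $L\eta+(L-NL_k)\zeta'\in L\cK$. Hence $\zeta+3\eta\in\cC$, and we let $\eta\to0$.
\end{proof}

\subsection*{The delay and a finite size criterion}
The next proposition is the central step. It says that a displacement which is likely along some sequence of scales is close to one which is certain at all large scales.

\begin{proposition}\label{prop:criterion}
Let $\zeta_0=(v_0,1)$, with $v_0\ne0$ in the steady case. There are a neighborhood $\cN$ of $\zeta_0$ and a constant $C_1$ such that, for all $\zeta\in\cN$,
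\[
\dist(\zeta,\cC)\le C_1\,\liminf_{L\to\infty}\ \sup_z\bP[z\not\preceq z+L\zeta]^{1/q}.
\]
\end{proposition}

\begin{proof}
{\it Step 1. The delay.} Choose $\eta\in\Gamma$ with $\zeta_0+\eta\in\Gamma$. In the steady case we also require that $v_0\notin\R\,\pi(\eta)$, which is possible since $n\ge2$. There are a bounded neighborhood $\cN$ of $\zeta_0$ and $c>0$ such that, for all $\zeta\in\cN$,
\begin{equation}\label{eq:transverse}
\zeta+\eta\in\Gamma\qquad\hbox{and}\qquad|\pi(j\zeta+s\eta)|\ge cj\ \hbox{ for all }j,s\ge0 .
\end{equation}
Let $b=M(\sup_{\cN}|\zeta|+|\eta|)$ and fix an integer $d\ge Kb/c$. Let $\ell$ and $C_0$ be given by Lemma \ref{lem:ren} for $B=d+1$ and $\sigma=1$. None of these constants depends on $\zeta\in\cN$.

Fix $\zeta\in\cN$ and define the delay by
\[
X_k(z):=\inf\big\{s\in[0,1]:\ z\preceq z+L_k(\zeta+s'\eta)\ \hbox{ for all }s'\in(s,1]\big\}.
\]
It takes values in $[0,1]$ and is $\cF_{bL_k}(z)$-measurable.

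The segment $\zeta+[1,\ell]\eta$ is a compact subset of $\Gamma$. Let $R=\ell(|\zeta|+|\eta|)$. By Proposition \ref{prop:control}, outside an event of probability at most $\beta_k$, we have $y\preceq y+L_k(\zeta+s'\eta)$ for all $y\in Q_{RL_k}(z)$ and $s'\in[1,\ell]$. Since $\preceq$ is closed, we then have
\begin{equation}\label{eq:bridge}
y\preceq y+L_k(\zeta+s'\eta)\quad\hbox{for all }y\in Q_{RL_k}(z)\hbox{ and }s'\in[X_k(y),\ell].
\end{equation}
Moreover, $\sum_k(\alpha(L_k)+\beta_k)^{1/q}\to0$ as $L_0\to\infty$.

\smallskip
{\it Step 2. The dilution property.} We check \eqref{eq:dilute} on the event \eqref{eq:bridge}. We may assume that $\ell s+Bh<\ell$, as otherwise there is nothing to prove. Let $Z$ consist of the points
\[
z_{j,i}=z+L_k\big(j\zeta+(js+ih)\eta\big),\qquad0\le j<\ell,\quad0\le i\le d.
\]
There are at most $B\ell$ of them, and they lie in $Q_{RL_k}(z)$. By \eqref{eq:transverse}, $z_{j,i}$ and $z_{j',i'}$ are separated if $j'\ge j+d$ and $i'\ge i$.

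Assume the left side of \eqref{eq:dilute}, and make $\ell$ moves starting from $z_{0,0}=z$. From $z_{j,i}$ we move by $L_k(\zeta+s\eta)$ if $X_k(z_{j,i})\le s$, and by $L_k(\zeta+(s+h)\eta)$ otherwise. Both moves are allowed by \eqref{eq:bridge}. Moves of the second kind occur only within $d$ consecutive values of $j$. So there are at most $d$ of them, and every move starts in $Z$. By \eqref{eq:bridge} again, the coefficient of $\eta$ in the last move may be raised to any value up to $\ell$. Therefore $z\preceq z+L_{k+1}(\zeta+s'\eta)$ for all $s'\in[s+dh/\ell,1]$, and $X_{k+1}(z)\le s+Bh/\ell$.

\smallskip
{\it Step 3. Conclusion.} Let $P$ be the lower limit in the statement and let $\delta\in(0,1)$. Proposition \ref{prop:control}, applied to the segment $[\delta,1]\eta$, gives
\[
F_0(\delta)\le\sup_z\bP[z\not\preceq z+L_0\zeta]+o(1)\quad\hbox{as }L_0\to\infty .
\]
For a suitable large $L_0$, Lemma \ref{lem:ren}(i) yields $\sum_kF_k(s)<\infty$ with $s=C_0P+2\delta$. If $s<1$, Lemma \ref{lem:BC} shows that $\zeta+s\eta\in\ovl\cC$. If $s\ge1$, this holds by \eqref{eq:transverse}. Letting $\delta\to0$ proves the claim with $C_1=C_0|\eta|$.
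\end{proof}

\section{The Effective Hamiltonian}

We define $\ovl H(p)=\max_{v\in S}p\cdot v$. It is convex and positively homogeneous of degree one. By \eqref{eq:inner} the front moves at least as fast as $\ovl H$ predicts, and it remains to prove the converse.

For fixed $\omega$, call $\zeta$ a \emph{limit displacement} if there are $L_i\to\infty$ and $z_i\preceq z_i'$ such that $z_i/L_i$ is bounded and $(z_i'-z_i)/L_i\to\zeta$.

\begin{theorem}\label{thm:outer}
Almost surely, every limit displacement belongs to $\ovl\cC$.
\end{theorem}

The proof is given at the end of the section, after three lemmata.

\subsection*{The bound in probability}

\begin{lemma}\label{lem:prob}
If $\cK$ is compact and disjoint from $\ovl\cC$, then, for every $R$,
\[
\lim_{L\to\infty}\bP\big[z\preceq z+L\zeta\ \hbox{ for some }z\in Q_{RL}\hbox{ and }\zeta\in\cK\big]=0 .
\]
\end{lemma}

\begin{proof}
Suppose that the claim is false.

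\smallskip
{\it Step 1. A shortcut available from every point.} Choose $\eta\in\Gamma$ such that $\cK+2\eta$ is disjoint from $\ovl\cC$, and $r>0$ with $B_{2r}(\eta)\subset\Gamma$. By compactness there are $y\in Q_R$, $\zeta_*\in\cK$, $c>0$ and an unbounded set $\mathcal L$ of scales with the following property. For $L\in\mathcal L$, with probability at least $2c$, an admissible path leads from $B_{rL}(Ly)$ to $B_{rL}(L(y+\zeta_*))$.

By (A1), for large $L\in\mathcal L$ and any $z$, the same is true of the balls of radius $2rL$ centered at $z+L\eta$ and $z+L(\eta+\zeta_*)$. We extend such a path at both ends using Proposition \ref{prop:control}. For $w=\zeta_*+2\eta\notin\ovl\cC$ this gives
\begin{equation}\label{eq:shortcut}
\inf_z\bP[z\preceq z+Lw]\ge c\quad\hbox{for all large }L\in\mathcal L .
\end{equation}
The time component of $w$ is necessarily positive. After dilating $\mathcal L$, we may assume that $w=(v_1,1)$ with $v_1\notin S$.

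Join $v_1$ by a segment to an interior point of $S$, and let $v_0$ be the point where the segment crosses $\partial S$. Since $n\ge2$, the interior point can be chosen so that $v_0\ne0$. Let $\zeta_0=(v_0,1)$. A supporting hyperplane of $S$ at $v_0$ provides a linear form $\lambda$ on $\R^{n+1}$, of norm one, such that
\[
\lambda\le0\ \hbox{ on }\cC,\qquad\lambda(\zeta_0)=0,\qquad\lambda(w)>0 .
\]

{\it Step 2. Finding a shortcut along a ray.} For $\zeta_1\in\cC$ close to $\zeta_0$, consider the events
\[
E_N(z)=\bigcap_{0\le i<N}\big\{z+iL\zeta_1\not\preceq z+iL\zeta_1+Lw\big\}\in\cF_{CNL}(z).
\]
For an integer $A\ge2$ we have $E_{AN}(z)\subset E_N(z)\cap E_N(z+(A-1)NL\zeta_1)$. Since $\pi(\zeta_0)\ne0$, we can fix $A$, independently of $N$, $L$ and $\zeta_1$, so that \eqref{eq:mix} applies to this intersection. As $\rho$ and $\alpha$ vanish at infinity, \eqref{eq:shortcut} and induction on $j$ give
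\begin{equation}\label{eq:noshortcut}
\limsup_{\mathcal L\ni L\to\infty}\ \sup_z\bP[E_{A^j}(z)]\le(1-c)^{2^j}.
\end{equation}

{\it Step 3. The contradiction.} Let $N=A^j$ with $j$ large. Choose $\zeta_1\in\cC$ with $|\zeta_1-\zeta_0|\le N^{-2}$, and set $\zeta=\zeta_1+w/N$. As $L\to\infty$, with probability tending to one uniformly in $z$, the step $L\zeta_1$ can be made from every point of $Q_{CNL}(z)$. If in addition $E_N(z)$ fails, we can make $i$ such steps, then the step $Lw$, and then $N-i$ further steps. This shows that $z\preceq z+NL\zeta$. Proposition \ref{prop:criterion} and \eqref{eq:noshortcut} now yield
\[
\lambda(w)A^{-j}-A^{-2j}\le\lambda(\zeta)\le\dist(\zeta,\cC)\le C_1(1-c)^{2^j/q},
\]
which is false for large $j$.
\end{proof}

\subsection*{The almost sure bound}

\begin{lemma}\label{lem:as}
Let $p\in\R^n$ and $\mu>\ovl H(p)$. In the steady case assume also that $\mu>0$. Then, almost surely, every limit displacement $(x,t)$ satisfies $p\cdot x\le\mu t$.
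\end{lemma}

\begin{proof}
The \emph{gain} of an admissible path from $(x,t)$ to $(x',t')$ is $p\cdot(x'-x)-\mu(t'-t)$. Let $L_kX_k(z)$ be the largest gain of a path which starts in $Q_{L_k}(z)$ and lasts at most $L_k$. Then $0\le X_k\le M|p|+|\mu|$, and $X_k(z)$ is $\cF_{bL_k}(z)$-measurable with $b=M+1$. By Lemma \ref{lem:prob}, $F_k(s)\to0$ for all $s>0$.

We check \eqref{eq:dilute} with $\sigma=n+1$, $\beta_k=0$ and $Z=(z+L_k\Z^{n+1})\cap Q_{bL_{k+1}}(z)$. Take a path which competes in $X_{k+1}(z)$ and cut it into at most $\ell$ pieces of duration $L_k$, the last one possibly shorter. Each piece starts in $Q_{L_k}(z')$ for some $z'\in Z$, so it gains at most $(s+h)L_k$. Call a piece bad if it gains more than $sL_k$. The starting points $y,y'$ of two bad pieces satisfy $|\pi(y-y')|\le C_2L_k$, where $C_2=Kb+2\sqrt n$.

In the unsteady case there are therefore at most $C_2+1$ bad pieces. In the steady case, consider the part of the path between the starting points of the first and the last bad piece. If it lasts at most $C_2L_k/\mu$, there are at most $C_2/\mu+1$ bad pieces. If it lasts longer, its gain is at most $C_2L_k(|p|-1)$. We may assume that $|p|\le1$, after dividing $p$ and $\mu$ by a common factor. Then this part can be discarded, and a single bad piece remains. In all cases the total gain is at most $(\ell s+Bh)L_k$, with $B$ independent of $\ell$.

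Lemma \ref{lem:ren}(ii) gives $\sum_kF_k(s)<\infty$ for all $s>0$. By the Borel-Cantelli lemma, almost surely and for every $R$, the maximum of $X_k$ over $L_k\Z^{n+1}\cap Q_{RL_k}$ tends to zero. Let $L_k\le L<L_{k+1}$. A path which starts in $Q_{RL}$ and lasts at most $RL$ consists of a bounded number of pieces of duration at most $L_k$. Its gain is therefore $o(L)$.
\end{proof}

\subsection*{The longest travel time}
Lemma \ref{lem:as} does not bound how slowly a path can move in a steady flow. This matters when $0\notin S$, that is, when $\ovl H$ changes sign. We deal with it using the extension along rays of \cite{CST}.

Assume that the medium is steady and that $0\notin S$. Let $y\in\Z^n$ be such that $(y,t_0)\in{\rm int}\,\cC$ for some $t_0$, and set
\[
t_+(y)=\max\{t:(y,t)\in\ovl\cC\}<\infty .
\]
For an integer $\Lambda>t_+(y)$ and integers $i<j$, let
\[
T(i,j)=\sup\{t\le\Lambda(j-i):(iy,0)\preceq(jy,t)\},\qquad\sup\emptyset=-\infty .
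\]
Since the medium is steady, $T$ is superadditive. It may, however, equal $-\infty$ with positive probability.

\begin{lemma}\label{lem:longest}
Almost surely, $\limsup_{j\to\infty}T(0,j)/j\le t_+(y)$.
\end{lemma}

\begin{proof}
Fix a positive integer $r$. Call $i\in r\Z$ good if $T(i,j)\ge0$ for all integers $j\ge i+r$. Since $(y,t_0)\in\cC$, the probability that $0$ is good tends to one as $r\to\infty$. So it is enough to prove the claim on the event that $0$ is good.

For $i<j$ in $r\Z$, let $i^*$ and $j_*$ be the first and the last good point of $[i,j]$. Define
\[
\widetilde T(i,j)=\begin{cases}T(i^*,j_*)&\hbox{if $[i,j]$ contains at least two good points},\\0&\hbox{otherwise}.\end{cases}
\]
On good points $T$ is nonnegative and superadditive. Hence $\widetilde T$ is superadditive and stationary, and $0\le\widetilde T(i,j)\le\Lambda(j-i)$. By Theorem \ref{thm:kingman}, $\widetilde T(0,j)/j$ converges almost surely as $j\to\infty$ in $r\Z$. For small $\delta>0$, the compact set
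\[
\{(\theta y,t):0\le\theta\le1,\ t_+(y)+\delta\le t\le\Lambda\}
\]
is disjoint from $\ovl\cC$. Lemma \ref{lem:prob} then shows that the limit is at most $t_+(y)$.

We now return to $T$. By Birkhoff's theorem, almost surely on the event that $0$ is good, the good points have a positive density in $[0,\infty)$. Thus, for all large $j$, there is a good $j'\in[(1+\delta)j,(1+2\delta)j]$. Applying \eqref{eq:inner} to the segment $[\delta,2\delta](y,t_0)$ gives $T(j,j')\ge0$ for large $j$. Therefore
\[
T(0,j)\le T(0,j')=\widetilde T(0,j')\le(t_+(y)+o(1))(1+2\delta)j,
\]
and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
We apply Lemma \ref{lem:as} to all rational pairs $(p,\mu)$ that it allows. This proves the theorem in the unsteady case. In the steady case it shows that limit displacements satisfy $p\cdot x\le t\max\{\ovl H(p),0\}$ for all $p$, that is, $x\in t\,{\rm conv}(S\cup\{0\})$. This is the claim if $0\in S$.

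Assume then that the medium is steady and $0\notin S$. We know that every limit displacement has the form
\begin{equation}\label{eq:slow}
\zeta=\zeta'+(0,s)\quad\hbox{with }\zeta'\in\ovl\cC\hbox{ and }s\ge0 .
\end{equation}
Let $y$ and $\Lambda$ be as in Lemma \ref{lem:longest}, and let $\delta>0$ be rational. We can choose $j_0$ so that the event
\[
W=\{T(0,j)\le(t_+(y)+\delta)j\ \hbox{ for all }j\ge j_0\}
\]
has positive probability. By the ergodic theorem, almost surely, for every $x\in\R^n$ the distance from $Lx$ to $\{k\in\Z^n:\tau_{(k,0)}\omega\in W\}$ is $o(L)$. Fix $\omega$ for which this holds for all the countably many triples $(y,\Lambda,\delta)$, and for which \eqref{eq:inner} and \eqref{eq:slow} hold.

Suppose that $z_i\preceq z_i'$, $z_i/L_i\to z$ and $(z_i'-z_i)/L_i\to\zeta\notin\ovl\cC$. Choose a small $\eta\in\Gamma$ such that $(y,t):=\zeta+2\eta$ is not in $\ovl\cC$ and $y$ is rational. Dividing the $L_i$ by an integer, and multiplying $z,\zeta,\eta$ by it, we may assume that $y\in\Z^n$. By \eqref{eq:slow}, $(y,t-s)\in{\rm int}\,\cC$, and convexity gives $t>t_+(y)$. Take $\Lambda>t$ and $\delta<t-t_+(y)$.

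There are $k_i\in\Z^n$ and $s_i\in\R$ with $\tau_{(k_i,0)}\omega\in W$ and $(k_i,s_i)/L_i\to z-\eta$. Let $j_i=\lfloor L_i\rfloor$. For large $i$,
\[
(k_i,s_i)\preceq z_i\preceq z_i'\preceq(k_i,s_i)+j_i(y,t),
\]
because the first and the last displacement are both $L_i(\eta+o(1))$. Since the medium is steady, $T(0,j_i)\ge tj_i$ in the environment $\tau_{(k_i,0)}\omega$. This contradicts the definition of $W$.
\end{proof}

\section{The Proof of Homogenization}

Let $\widetilde\Omega$ be an event of probability one on which \eqref{eq:inner} and the conclusion of Theorem \ref{thm:outer} hold, and fix $\omega\in\widetilde\Omega$. Let $R\ge1$ and $\theta\in(0,1)$. For $v\in S$ write $v_\theta=(1-\theta)v+\theta m$, so that $|v_\theta-v|\le2M\theta$. Since $m$ is an interior point of $S$, the set $\{t(v_\theta,1):v\in S,\ \theta\le t\le R\}$ is a compact subset of ${\rm int}\,\cC$. Hence, for all large $L$ and all $z\in Q_{RL}$,
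\begin{align}
&z\preceq z+Lt(v_\theta,1)&&\hbox{for all }v\in S\hbox{ and }t\in[\theta,R],\label{eq:in}\\
&\dist(y,tS)\le\theta&&\hbox{whenever }z\preceq z+L(y,t)\hbox{ and }t\le R.\label{eq:out}
\end{align}
The first line is \eqref{eq:inner}. A failure of the second along a sequence $L\to\infty$ would produce a limit displacement outside $\ovl\cC$.

\begin{proof}[\bf Proof of Theorem \ref{thm:shape}]
Take $t=1$ in \eqref{eq:in} and \eqref{eq:out}. The Hausdorff distance in the statement is then at most $2M\theta$ for large $L$, and $\theta$ is arbitrary.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:hom}]
Let $\varpi$ be a modulus of continuity of $u_0$, and let $|x|\le R_0$ and $0\le t\le R_0$, with $R_0\ge1$. We use \eqref{eq:control} together with \eqref{eq:in} and \eqref{eq:out}, for $L=1/\eps$ and $R=(M+1)R_0$. For small $\eps$, \eqref{eq:out} gives
\[
u^\eps(x,t)\ge\ovl u(x,t)-\varpi(\theta).
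\]
If $t\ge\theta$ and $v\in S$ is a minimizer in the formula for $\ovl u(x,t)$, then \eqref{eq:in} gives
\[
u^\eps(x,t)\le u_0(x-tv_\theta)\le\ovl u(x,t)+\varpi(2MR_0\theta).
\]
If $t\le\theta$, both $u^\eps(x,t)$ and $\ovl u(x,t)$ are within $\varpi(M\theta)$ of $u_0(x)$. These bounds are uniform in $(x,t)$. We conclude by letting $\eps\to0$ and then $\theta\to0$.
\end{proof}

\end{document}
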